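\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}

\let\eps=\varepsilon
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Approaching Factor Two for Euclidean $k$-means with Round Clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Euclidean $k$-means is NP-hard to approximate within $1.06$, and the best ratio in the literature is $11/3+\eps$. Some choice of $k$ \emph{input points} always costs at most twice the optimum, but no efficient algorithm is known to find a solution that good.

We reach this factor $2$ up to a term that depends only on the shapes of the individual clusters. For every $\eps>0$, a polynomial time algorithm returns $k+O_\eps(1)$ input points of cost at most $(1+\eps)(\mathrm{OPT}+\rho)$. Here $\rho$ charges each point the mean squared radius of the outermost $2^{-O(1/\eps)}$ fraction of its optimal cluster. If $\rho$ uses the maximum radius instead, a deterministic algorithm gives the same bound with at most $k$ centers. The ratio therefore tends to $2$ as the optimal clusters become round, meaning that their points lie at similar distances from the centroid. The clusters may overlap and may have arbitrary sizes and radii.

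The YES instances of the reductions from Vertex Cover and from Johnson Coverage have perfectly round clusters. Unless $\mathrm{P}=\mathrm{NP}$, no reduction with this property can prove hardness above $2$. We do not improve the worst-case ratio over all instances.
\end{abstract}

\section{Introduction}

In the Euclidean $k$-means problem we receive a set $X$ of $n$ points of $\R^d$ with rational coordinates. We look for a set $S\subset\R^d$ of $k$ centers that minimizes $\cost(S)=\sum_{x\in X}\dist(x,S)^2$. Awasthi, Charikar, Krishnaswamy and Sinop~\cite{ACKS15} proved that the problem has no PTAS unless $\mathrm{P}=\mathrm{NP}$, and asked where its approximability really lies. A decade later the interval is still wide. The lower bound is $1.06$ under randomized reductions, and $1+1/e$ under a dense form of the Johnson Coverage Hypothesis~\cite{CKL22}. The upper bound is $11/3+\eps$~\cite{BGH26b}.

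The number $2$ has a special place in this interval. For a finite set $C$, write $\mu(C)$ for its centroid and $\cost(C)=\sum_{x\in C}\|x-\mu(C)\|^2$. Every point $p$ satisfies
\begin{equation}\label{eq:huygens}
\sum_{x\in C}\|x-p\|^2=\cost(C)+|C|\,\|p-\mu(C)\|^2 .
\end{equation}
For a uniformly random $p\in C$ the right side averages to $2\cost(C)$. So one random point from each optimal cluster gives a $2$-approximation. An algorithm does not know the optimal clusters, and this leads to the following question.

\medskip
\textit{Can a polynomial time algorithm do as well as one random point from each optimal cluster?}
\medskip

We show that it can do as well as one random point from the \emph{outer part} of each optimal cluster. For $x\in C$ let $d_x=\|x-\mu(C)\|$, and for $K\ge1$ define
\[
\rho_K(C)=\min_{R\ge0}\Big(|C|R^2+K\sum_{x\in C}(d_x^2-R^2)^+\Big),
\qquad
\rho_\infty(C)=|C|\max_{x\in C}d_x^2 .
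\]
When $|C|/K$ is an integer, $\rho_K(C)$ is $|C|$ times the mean of the $|C|/K$ largest values of $d_x^2$; this way of writing a tail mean is from~\cite{RU00}. In particular $\rho_1(C)=\cost(C)$. A \emph{clustering} $\Gamma$ is a partition of $X$ into at most $k$ nonempty parts. We write $\cost(\Gamma)$ and $\rho_K(\Gamma)$ for the sums over its parts.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1]$ there are constants $K=2^{O(1/\eps)}$ and $t=O(\eps^{-1}\log(2/\eps))$ and a randomized polynomial time algorithm that outputs a set $S\subseteq X$ of at most $k+t$ points. With probability at least $1/2$,
\[
\cost(S)\le(1+\eps)\big(\cost(\Gamma)+\rho_K(\Gamma)\big)\qquad\text{for every clustering }\Gamma .
\]
\end{theorem}

With the maximum radius in place of the tail mean, we need neither extra centers nor randomness.

\begin{theorem}\label{thm:exact}
For every $\eps\in(0,1]$ there is a deterministic polynomial time algorithm that outputs a set $S\subseteq X$ of at most $k$ points with
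$\cost(S)\le(1+\eps)\big(\cost(\Gamma)+\rho_\infty(\Gamma)\big)$ for every clustering $\Gamma$.
\end{theorem}

Both theorems hold for all inputs. Their strength depends on how round the clusters are. Let $r_C^2=\cost(C)/|C|$, and define the \emph{spread} of a clustering of positive cost by
\[
\sigma(\Gamma)=\frac1{\cost(\Gamma)}\sum_{C\in\Gamma}\sum_{x\in C}\big|d_x^2-r_C^2\big| .
\]
Choosing $R=r_C$ in the definition of $\rho_K$ gives $\rho_K(\Gamma)\le(1+K\sigma(\Gamma)/2)\cost(\Gamma)$. This has the following consequence.

\begin{corollary}\label{cor:round}
For every $\eps>0$ there is $\sigma_0>0$ such that, on inputs with an optimal clustering of spread at most $\sigma_0$, a randomized polynomial time algorithm finds $k+O_\eps(1)$ centers of cost at most $(2+\eps)\mathrm{OPT}$. If the spread is $0$, a deterministic algorithm does so with at most $k$ centers.
\end{corollary}

Small spread is common in high dimension. For example, a large sample from a spherical Gaussian in $\R^d$ has spread $O(1/\sqrt d)$. But small spread does not make the problem easy. In the YES case of the reduction of~\cite{ACKS15}, each cluster consists of the vectors $e_v+e_w$ for the edges $vw$ of a star. This is a regular simplex, and its spread is $0$. The same holds, before dimension reduction, for the reduction from the Johnson Coverage Hypothesis~\cite{CKL22}. Theorem~\ref{thm:exact} limits every reduction of this kind.

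\begin{corollary}\label{cor:barrier}
For every constant $\lambda>2$ and input threshold $T$, one can distinguish in polynomial time between instances that have a clustering of spread $0$ and cost at most $T$, and instances with $\mathrm{OPT}>\lambda T$.
\end{corollary}

The factor $2$ is optimal for algorithms that return input points. On $X=\{e_1,\dots,e_n\}$ every clustering with $k$ parts has spread $0$ and cost $n-k$, while any $k+t$ input points cost $2(n-k-t)$.

These results fall short of a full answer to the question above, which would replace $\rho_K$ by $\rho_1$. When the optimal clusters have large spread, our bounds can be worse than $11/3$.

\section{Main Technical Contribution}

In Section~\ref{sec:lp} we use a linear program to find a \emph{fractional clustering}. Each fractional cluster gets a price, which bounds the cost of serving it from a random point of its own, even if that point is drawn with a bias of up to $K$. The total price is close to $\cost(\Gamma)+\rho_K(\Gamma)$.

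In Section~\ref{sec:round} we round. The basic step picks an input point $p$, removes the clusters that contain $p$, and opens a center at $p$. Initially these clusters have total mass $1$, so the step preserves the number of centers. Later they may have mass $m_p<1$. We then open $p$ with probability only about $m_p$, and otherwise the affected points fall back on centers opened earlier. These centers may be arbitrarily far away, and the prices do not pay for that.

Our main observation is that the fallback costs nearly cancel between pairs of points. Choosing $p$ may hurt $x$ when $m_p<m_x$, but then choosing $x$ helps $p$ by almost the same amount. The remainder is linear in $m_x-m_p$ and in the fallback distance. Picking $p$ with probability proportional to $(1+m_p)^q$ creates a gain that is quadratic in both. Completing the square leaves a relative error of $O(1/q)$, and the bias is at most $K=2^q$.

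\section{Related Work}

The first lower bound~\cite{ACKS15} was made explicit by Lee, Schmidt and Wright~\cite{LSW17}. It was then raised by Cohen-Addad and Karthik~\cite{CK19} and by Cohen-Addad, Karthik and Lee~\cite{CKL22}. In fixed dimension the problem has a PTAS~\cite{FRS16,CKM16}.

In arbitrary dimension, the ratio $9+\eps$ of local search~\cite{Kanungo04} was improved to $6.357$~\cite{ANSW20} and then to $5.912$~\cite{CEMN22}. Dual fitting gave $4+\eps$~\cite{CCG26} and $3+\ln2+\eps$~\cite{ACC26}, and iterative randomized rounding gave $11/3+\eps$~\cite{BGH26a,BGH26b}. Better ratios are known for instances on which removing one center raises the optimum noticeably. There is a PTAS when it rises by a constant factor~\cite{ABS10}, and a $(2+\eps)$-approximation when it rises by a factor $1+\Omega(1/\log n)$~\cite{ACC26}. These conditions separate the clusters from each other, whereas spread looks at each cluster alone.

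Several of our tools are borrowed. Averaging~\eqref{eq:huygens} over a cluster is classical, and underlies~\cite{IKI94,AV07,CCG26}. Grouping the fractional facilities of one client goes back to LP rounding for facility location, as in~\cite{CS03}. The form of our potential, a scaled fractional cost plus the missing mass times a backup distance, comes from Byrka et al.~\cite{BGH26a}. Controlling the number of centers by a small bias and an exponential supermartingale comes from~\cite{BGH26b}. Their algorithms open a random fractional facility and analyze each client separately. Ours opens a random client, and its analysis works only after summing over pairs of clients. The appendix uses a vertex argument in the style of~\cite{KLS18}.

\section{Our Reduction: From Euclidean $k$-means to Fractional Clusterings}\label{sec:lp}

\begin{definition}\label{def:frac}
A \emph{fractional clustering} is a finite list of pairs $(y_i,a_i)$, $i\in I$. Here $y_i>0$, the function $a_i:X\to[0,1]$ has maximum value $1$, and $\sum_i y_ia_i(x)=1$ for every $x\in X$. Its \emph{size} is $\sum_iy_i$. Put $f_i(p)=\sum_xa_i(x)\|x-p\|^2$. For finite $K$, a number $w_i$ is a \emph{$K$-price} of $a_i$ if
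\[
\sum_{p\in X}\pi_p\,a_i(p)f_i(p)\le w_i\sum_{p\in X}\pi_p\,a_i(p)\qquad\text{for all }\pi\in[1,K]^X .
\]
It is an \emph{$\infty$-price} if $f_i(p)\le w_i$ whenever $a_i(p)>0$.
\end{definition}

\begin{theorem}\label{thm:lp}
Fix a rational $\zeta\in(0,1]$, and let $K$ be a positive integer or $\infty$. In polynomial time one can find a fractional clustering of size at most $k$, with $K$-prices $w_i$, such that for every clustering $\Gamma$
\[
\sum_iy_iw_i\le(1+\zeta)(1+3\zeta)\big(\cost(\Gamma)+\rho_K(\Gamma)\big).
\]
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:lp}}

Let $s=\lceil\zeta^{-2}\rceil$, and let $Q$ be the set of averages of $s$-tuples of points of $X$, with repetition allowed. The average of $s$ independent uniform points of $C\subseteq X$ has expected squared distance $r_C^2/s$ from $\mu(C)$. So, as in~\cite{IKI94}, some $c\in Q$ satisfies
\begin{equation}\label{eq:cand}
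\|c-\mu(C)\|\le\zeta r_C .
\end{equation}

\medskip\noindent{\bf Construction of the linear program.}
The indices are the pairs $i=(c,R)$ with $c\in Q$ and $R\in\{0\}\cup\{\|x-c\|:x\in X\}$. For such a pair let
\[
\ell_{ix}=\|x-c\|^2+R^2+K\big(\|x-c\|^2-R^2\big)^+ .
\]
We minimize $\sum_{i,x}\ell_{ix}u_{ix}$ subject to
\[
\sum_iu_{ix}=1,\qquad 0\le u_{ix}\le z_i,\qquad\sum_iz_i\le k,
\]
and, for every $i=(c,R)$ and every $p\in X$,
\begin{equation}\label{eq:centroid}
-2\sum_xu_{ix}\langle x-c,\,p-c\rangle\le\zeta\sum_xu_{ix}\big(\|x-c\|^2+\|p-c\|^2\big).
\end{equation}
When $K=\infty$, we omit the last term of $\ell_{ix}$ and require $u_{ix}=0$ whenever $\|x-c\|>R$. The program has rational data and size $n^{O(s)}$. Constraint~\eqref{eq:centroid} expresses that $c$ is nearly the centroid of the points assigned to it.

\subsection{Completeness}

\begin{claim}\label{cl:complete}
For every clustering $\Gamma$, the program has value at most $(1+3\zeta)(\cost(\Gamma)+\rho_K(\Gamma))$.
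\end{claim}

\begin{proof}
For each $C\in\Gamma$ we choose an index $i=(c,R')$, add $1$ to $z_i$, and set $u_{ix}=1$ for $x\in C$. Take $c$ from~\eqref{eq:cand}, and write $\mu=\mu(C)$ and $r=r_C$. Then
\[
-2\sum_{x\in C}\langle x-c,p-c\rangle\le2|C|\,\zeta r\,\|p-c\|\le\zeta|C|\big(r^2+\|p-c\|^2\big).
\]
Since $|C|r^2\le\sum_{x\in C}\|x-c\|^2$, this gives~\eqref{eq:centroid} for $C$. The constraint is homogeneous and linear, so it still holds if several clusters choose the same index.

Let $R$ attain the minimum in $\rho_K(C)$; for $K=\infty$, let $R=\max_{x\in C} d_x$. For $x\in C$ we have
\[
\|x-c\|^2\le(d_x+\zeta r)^2\le(1+\zeta)(d_x^2+\zeta r^2).
\]
Put $R'^2=(1+\zeta)(R^2+\zeta r^2)$. Then $(\|x-c\|^2-R'^2)^+\le(1+\zeta)(d_x^2-R^2)^+$. Also $\sum_{x\in C}\|x-c\|^2\le(1+\zeta^2)\cost(C)$ by~\eqref{eq:huygens}. With this radius, the contribution of $C$ to the objective is at most
\[
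\big(1+\zeta^2+\zeta(1+\zeta)\big)\cost(C)+(1+\zeta)\rho_K(C)\le(1+3\zeta)\big(\cost(C)+\rho_K(C)\big).
\]
It remains to replace $R'$ by an allowed radius. For finite $K$, the contribution is a piecewise linear function of $R'^2\ge0$ that tends to infinity. Its breakpoints are among the values $\|x-c\|^2$, so an allowed radius minimizes it. For $K=\infty$, lower $R'$ to $\max_{x\in C}\|x-c\|$.
\end{proof}

\subsection{Soundness}

\begin{claim}\label{cl:sound}
A feasible solution of value $L$ yields a fractional clustering of size at most $k$ with $K$-prices satisfying $\sum_iy_iw_i=(1+\zeta)L$.
\end{claim}

\begin{proof}
Discard every index $i$ for which all $u_{ix}$ vanish. For the others let
\[
y_i=\max_xu_{ix}\le z_i,\qquad a_i(x)=u_{ix}/y_i,\qquad w_i=(1+\zeta)\sum_xa_i(x)\ell_{ix}.
\]
Only the price condition needs proof. Let $i=(c,R)$ and $W=\sum_xa_i(x)$. Expanding $\|x-p\|^2$ around $c$ and using~\eqref{eq:centroid} gives
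\[
f_i(p)\le(1+\zeta)\Big(\sum_xa_i(x)\|x-c\|^2+W\|p-c\|^2\Big).
\]
For $K=\infty$ we are done, because $\|p-c\|\le R$ whenever $a_i(p)>0$. For finite $K$ and $\pi\in[1,K]^X$,
\[
\frac{\sum_p\pi_pa_i(p)\|p-c\|^2}{\sum_p\pi_pa_i(p)}\le R^2+\frac KW\sum_pa_i(p)\big(\|p-c\|^2-R^2\big)^+ .
\]
Together, the last two displays show that $w_i$ is a $K$-price.
\end{proof}

Claims~\ref{cl:complete} and~\ref{cl:sound} prove Theorem~\ref{thm:lp}.

\section{Rounding Fractional Clusterings}\label{sec:round}

\begin{theorem}\label{thm:round}
Let $q\ge5$ be an integer. Suppose we are given a fractional clustering of size at most $k$ with $2^q$-prices $w_i$. The algorithm below takes at most $2^qn|I|$ steps in expectation, and returns a nonempty set $S\subseteq X$ with
\[
\E[\cost(S)]\le\Big(1+\frac{17}q\Big)\sum_iy_iw_i
\qquad\text{and}\qquad
\Pr\big[|S|\ge k+t\big]\le e^{-t/(2q)}\quad\text{for all }t\ge0 .
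\]
\end{theorem}

Put $\gamma=1/q$ and
\[
M(m)=m-\gamma m(1-m)\qquad(0\le m\le1).
\]
Then $M(0)=0$, $M(1)=1$, and $1-\gamma\le M'\le1+\gamma$. The functions $a_i$ and the prices $w_i$ stay fixed, while the numbers $y_i$ decrease. The current \emph{mass} of a point $x$ is $m_x=\sum_iy_ia_i(x)\in[0,1]$.

\medskip\noindent{\bf The algorithm.} Start with $S=\emptyset$. While $y\ne0$, perform the following step.
\begin{enumerate}
\item Choose $p\in X$ with probability proportional to $\pi_p=(1+m_p)^q$.
\item With probability $M(m_p)$, add $p$ to $S$.
\item Whether or not $p$ was added, replace every $y_i$ by $(1-a_i(p))\,y_i$.
\end{enumerate}

All masses start at $1$, so the first step adds a point. Let $b_x=\dist(x,S)^2$, and while $S$ is empty let $b_x$ be the squared diameter of $X$. In both cases
\begin{equation}\label{eq:lip}
\sqrt{b_x}\le\sqrt{b_{x'}}+\|x-x'\|\qquad\text{for all }x,x'\in X .
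\end{equation}
We track the potential
\[
\Phi=\Big(1+\frac{17}q\Big)\sum_iy_iw_i+\sum_{x\in X}\big(1-M(m_x)\big)b_x .
\]

\begin{lemma}\label{lem:drift}
In every state of the algorithm, the expected change of $\Phi$ in one step is at most $0$.
\end{lemma}

\begin{proof}
For $x,p\in X$ put
\[
\theta_{xp}=\sum_iy_ia_i(x)a_i(p),\qquad g_{xp}=\big(b_x-\|x-p\|^2\big)^+ .
\]
Note that $\theta_{xp}=\theta_{px}\le\min(m_x,m_p)$. Choosing $p$ lowers $m_x$ by $\theta_{xp}$, and adding $p$ to $S$ lowers $b_x$ by $g_{xp}$. For $0\le\theta\le m\le1$ let
\[
J(m,\theta)=M(m)-M(m-\theta)=\theta\,(1-\gamma+2\gamma m-\gamma\theta).
\]
It satisfies $0\le J(m,\theta)\le(1+\gamma)\theta$ and $J(m,\theta)\le M(m)$.

Condition on the choice of $p$, and write $J=J(m_x,\theta_{xp})$. The expected change in the term of $x$ is
\[
Jb_x-M(m_p)\big(1-M(m_x)+J\big)g_{xp}=J\,(b_x-g_{xp})+A_{xp}\,g_{xp},
\]
where
\[
A_{xp}=\big(1-M(m_p)\big)J(m_x,\theta_{xp})-M(m_p)\big(1-M(m_x)\big).
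\]
Since $b_x-g_{xp}\le\|x-p\|^2$, the first summand is at most $(1+\gamma)\theta_{xp}\|x-p\|^2$.

For the second summand we sum over pairs. On the diagonal, $A_{xx}=(1-M(m_x))(J(m_x,\theta_{xx})-M(m_x))\le0$. For distinct $x$ and $p$, Claim~\ref{cl:pair} below gives
\[
\pi_pA_{xp}g_{xp}+\pi_xA_{px}g_{px}\le\frac{16}q(\pi_p+\pi_x)\,\theta_{xp}\|x-p\|^2 .
\]
Also $\sum_x\theta_{xp}\|x-p\|^2=\sum_iy_ia_i(p)f_i(p)$, and choosing $p$ lowers $\sum_iy_iw_i$ by $\sum_iy_ia_i(p)w_i$. Therefore
\[
\sum_p\pi_p\,\E[\Delta\Phi\mid p]\le\Big(1+\frac{17}q\Big)\sum_iy_i\sum_p\pi_p\,a_i(p)\big(f_i(p)-w_i\big).
\]
Since $\pi\in[1,2^q]^X$ and $w_i$ is a $2^q$-price, each inner sum is at most $0$.
\end{proof}

We now prove the supporting claims. Fix distinct points $x,x'$, named so that $m_x\ge m_{x'}$. Abbreviate
\[
m=m_x,\quad m'=m_{x'},\quad h=m-m',\quad\theta=\theta_{xx'},\quad e=\|x-x'\|^2,
\]
\[
\pi=\pi_x,\quad\pi'=\pi_{x'},\quad A=A_{xx'},\quad B=A_{x'x},\quad g=g_{xx'},\quad g'=g_{x'x}.
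\]

\begin{claim}\label{cl:coef}
$A+B\le0$, \ $B\le-\theta h/2$, \ and \ $A\le2\theta h$.
\end{claim}

\begin{proof}
Let $U=M(m)$, $U'=M(m')$, $J=J(m,\theta)$ and $J'=J(m',\theta)$. Then
\[
A=(1-U')J-U'(1-U),\qquad B=(1-U)J'-U(1-U').
\]
Because $J\le U$ and $J'\le U'$,
\[
A+B=(1-U')(J-U)+(1-U)(J'-U')\le0,
\]
and $B\le U'-U\le-(1-\gamma)h\le-\theta h/2$. Finally, $J-U'\le J-J'=2\gamma\theta h$, so
\[
A=(U-U')J+(1-U)(J-U')\le\big((1+\gamma)^2+2\gamma\big)\theta h\le2\theta h ,
\]
where the last step uses $\gamma\le1/5$.
\end{proof}

\begin{claim}\label{cl:gap}
$g-g'\le2\sqrt{g'e}+3e$.
\end{claim}

\begin{proof}
We have $b_{x'}\le g'+e$, and hence $\sqrt{b_{x'}}\le\sqrt{g'}+\sqrt e$. By~\eqref{eq:lip},
\[
b_x-e\le b_{x'}+2\sqrt{b_{x'}e}\le g'+2\sqrt{g'e}+3e .
\]
The right side is nonnegative, so it also bounds $g=(b_x-e)^+$.
\end{proof}

\begin{claim}\label{cl:pair}
$\pi'Ag+\pi Bg'\le\frac{16}q\,\pi\theta e$.
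\end{claim}

\begin{proof}
If $A\le0$, both terms on the left are nonpositive. So assume $A>0$. Bernoulli's inequality gives $\pi/\pi'=(1+\frac h{1+m'})^q\ge1+qh/2$, that is,
\begin{equation}\label{eq:tilt}
\pi-\pi'\ge qh\pi'/2 .
\end{equation}
By Claims~\ref{cl:coef} and~\ref{cl:gap} and by~\eqref{eq:tilt},
\begin{align*}
\pi'Ag+\pi Bg'
&=\pi'A(g-g')+\pi'(A+B)g'+(\pi-\pi')Bg'\\
&\le\theta\pi'\Big(4h\sqrt{g'e}-\frac q4h^2g'\Big)+6\theta\pi'he .
\end{align*}
As a quadratic in $h\sqrt{g'}$, the bracket is at most $16e/q$. By~\eqref{eq:tilt}, the last term is at most $12\theta e(\pi-\pi')/q$. The total is at most $16\pi\theta e/q$.
\end{proof}

The next lemma controls the number of centers.

\begin{lemma}\label{lem:count}
Let $N=|S|+\sum_iy_i$ and $\beta=\gamma/2$. Then $e^{\beta N}$ is a supermartingale.
\end{lemma}

\begin{proof}
Condition on $p$, and write $m=m_p$ and $U=M(m)$. The step lowers $\sum_iy_i$ by exactly $m$. So $\Delta N\le1-m$ with probability $U$, and $\Delta N=-m$ otherwise. Since $e^v\le1+v+v^2$ for $|v|\le1$,
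\[
\E\big[e^{\beta\Delta N}\mid p\big]\le1+\beta(U-m)+\beta^2\big(U(1-m)^2+(1-U)m^2\big).
\]
Here $U-m=-\gamma m(1-m)$, $U\le m$ and $1-U\le2(1-m)$. The right side is therefore at most $1+(2\beta^2-\beta\gamma)\,m(1-m)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Every $a_i$ takes the value $1$ at some point. Each step chooses that point with probability at least $1/(2^qn)$, and doing so sets $y_i$ to $0$. This bounds the expected number of steps.

At the start, $\Phi=(1+17/q)\sum_iy_iw_i$ and $N\le k$. At the end, $\Phi=\cost(S)$ and $N=|S|$. Both $\Phi$ and $e^{\beta N}$ are nonnegative supermartingales, so their final expectations are at most their initial values. Markov's inequality gives the bound on $|S|$.
\end{proof}

\begin{note}
The proof of Theorem~\ref{thm:round} uses only the triangle inequality, so that theorem holds in every metric space. For the maximum radius there is a different, deterministic rounding that opens at most $k$ centers. It appears in the Appendix, where we prove Theorem~\ref{thm:exact}.
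\end{note}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q=\lceil44/\eps\rceil$, $K=2^q$, $\zeta=1/q$ and $t=\lceil2q\ln(8q)\rceil$. Apply Theorem~\ref{thm:lp}, and run the algorithm of Theorem~\ref{thm:round} for at most $8q\cdot2^qn|I|$ steps. All numbers in such a run have polynomial bit length.

By Markov's inequality, the untruncated algorithm has cost at most $(1+1/q)(1+17/q)\sum_iy_iw_i$ with probability at least $1/(q+1)\ge1/(2q)$. It exceeds the step limit with probability at most $1/(8q)$, and opens at least $k+t$ centers with probability at most $1/(8q)$. So one run succeeds with probability at least $1/(4q)$.

Make $4q$ independent runs. Return the cheapest completed run with at most $k+t$ centers, or an arbitrary input point if there is none. With probability at least $1-1/e$, the cost is at most $\cost(\Gamma)+\rho_K(\Gamma)$ times
\[
(1+1/q)^2(1+3/q)(1+17/q)\le e^{22/q}\le1+\eps . \qedhere
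\]
\end{proof}

\section{Conclusions}

We have shown that Euclidean $k$-means can be approximated to a factor near $2$ whenever the optimal clusters are round. For clusters of spread $0$, the approximability of the gap problem lies between a constant above $1$ (which is $1+1/e$ under the dense Johnson Coverage Hypothesis) and $2$. Unless $\mathrm P=\mathrm{NP}$, a proof of hardness above $2$ must use YES instances whose clusters are not round.

The main question left open is whether factor $2+\eps$ is possible on all instances. Our analysis loses at one place: the bias $\pi$ favors points of large remaining mass, and these may be the outermost points of their clusters. It would also be good to remove the $O_\eps(1)$ extra centers from Theorem~\ref{thm:main}, and to go below $2$ on round instances by opening centers away from the input points.

\appendix
\section{Appendix}

\begin{theorem}\label{thm:det}
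Given a fractional clustering of size at most $k$ with $\infty$-prices $w_i$, one can find in deterministic polynomial time a set $S\subseteq X$ with $|S|\le k$ and $\cost(S)\le\sum_iy_iw_i$.
\end{theorem}

\begin{proof}
The algorithm adds one point to $S$ per round. Define $m_x$ and $b_x$ as in Section~\ref{sec:round}. After $j$ rounds, consider the polytope and the affine function
\[
P_j=\Big\{y\ge0:\ m_x\le1\text{ for all }x,\ \ \sum_iy_i\le k-j\Big\},
\qquad
\Psi_j(y)=\sum_iy_iw_i+\sum_x(1-m_x)b_x .
\]
Call a point $p$ \emph{tight} if $m_p=1$. The given $y$ lies in $P_0$, makes every point tight, and has $\Psi_0(y)=\sum_iy_iw_i$.

Suppose $y\in P_j$ has a tight point $p$. Add $p$ to $S$, and let $y_i'=(1-a_i(p))y_i$. The total mass drops by exactly $1$, so $y'\in P_{j+1}$. Each $m_x$ drops by $\theta_{xp}$, and the new value of $b_x$ is at most both the old value and $\|x-p\|^2$. Hence
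\[
\Psi_{j+1}(y')-\Psi_j(y)\le\sum_x\theta_{xp}\|x-p\|^2-\sum_iy_ia_i(p)w_i=\sum_iy_ia_i(p)\big(f_i(p)-w_i\big)\le0 .
\]
End the round by replacing $y'$ with a vertex of $P_{j+1}$ that minimizes $\Psi_{j+1}$. If this vertex is $0$, stop. In that case $\cost(S)=\Psi_{j+1}(0)$, which is at most the initial value of $\Psi_0$. Since $P_k=\{0\}$, we stop within $k$ rounds.

It remains to show that every nonzero vertex $y$ of $P_j$ has a tight point. Suppose it has none. If two coordinates were positive, we could move a little mass between them in either direction. So exactly one coordinate $y_i$ is positive. If $y_i<k-j$, we could move it in either direction. So $y_i=k-j$, which is a positive integer. A point $x$ with $a_i(x)=1$ then has $m_x\ge1$, a contradiction.
\end{proof}

Theorem~\ref{thm:exact} follows from Theorem~\ref{thm:det} and from Theorem~\ref{thm:lp} with $K=\infty$ and a rational $\zeta\le\eps/7$.

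\end{document}
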